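\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\tw}{\widetilde w}
\newcommand{\dt}{\,dt}

\title{A Short Proof of a Tight Bound for\\
Bag-of-Tasks Scheduling on Related Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We study non-clairvoyant scheduling of \emph{bags of tasks} on related
  machines with $K$ distinct speeds. Gupta, Kumar and Singla showed by
  dual fitting that a water-filling algorithm is
  $O(\min\{K^3\log^2K,\,K+\log n\})$-competitive for weighted completion
  time. We give a short, direct proof that this algorithm is
  $4K$-competitive, which matches their $\Omega(K)$ lower bound. The same
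  argument gives a constant ratio for weighted flow-time with speed-up
  $O(K)$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Minimizing weighted completion time is among the most studied goals in
scheduling. In the \emph{bag-of-tasks} version of the problem, a job is a
collection of independent tasks, which may run in parallel, and the job is
done once its last task is. The scheduler is \emph{non-clairvoyant}: it
learns the size of a task only by finishing it.

On identical machines there is a constant-competitive
algorithm~\cite{GGKS19}. Gupta, Kumar and Singla~\cite{GKS21} took up
\emph{related machines}, and found that the ratio must grow with the number
$K$ of distinct speeds.

\begin{theorem}[Lower Bound \cite{GKS21}]
  \label{thm:lower}
  For each $K$, no deterministic non-clairvoyant algorithm has competitive
  ratio below $K$ on all instances with $K$ speeds, even if there is only
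  one job.
\end{theorem}

Their main theorem is that a water-filling algorithm is
$O(\min\{K^3\log^2K,\,K+\log n\})$-competitive, where $n$ is the number of
tasks. To get a bound in terms of $K$ alone, they preprocess the machines
so that capacities grow geometrically, sort the tasks into four kinds of
blocks, and fit two families of dual variables to a linear program. We
prove a stronger bound without any of these steps.

\begin{theorem}[Upper Bound]
  \label{thm:upper}
  The non-clairvoyant water-filling algorithm of \S\ref{sec:algorithm} is
  $4K$-competitive for weighted completion time, for arbitrary speeds and
  release dates.
\end{theorem}

This implies both terms of the earlier bound. It also closes the gap to the
lower bound, which is the first open problem in~\cite{GKS21}.

The proof has three steps. \textbf{(i)}~At any time, each alive job has a
threshold speed $\sigma$ such that all its tasks run at rate at least
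$\sigma$, while its total rate is at least its weighted share of the
capacity of the machines faster than $\sigma$. \textbf{(ii)}~Suppose that a
job has had threshold $\sigma$ for as long as the optimal schedule keeps it
alive. By the first guarantee, the algorithm has then matched all the work
that the optimum does for it at speeds up to $\sigma$. The optimum does the
rest on the faster machines, and the second guarantee pays for that part.
\textbf{(iii)}~What remains is the familiar analysis of weighted
round-robin on one machine. Each threshold is paid for separately, so the
loss is linear in $K$.

Ordering the jobs differently in the last step answers the second open
problem in~\cite{GKS21}.

\begin{theorem}[Flow-Time]
  \label{thm:flow}
  For every $\eps>0$, the same algorithm with speed-up $(2+\eps)K$ is
  $(2+6/\eps)$-competitive for weighted flow-time.
\end{theorem}

\subsection{Related Work}

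The closest work is~\cite{GKS21}. The algorithm and the lower bound are
theirs, and the two inequalities behind step~(i) also occur in their
analysis. Lindermayr, Liu and Megow~\cite{LLM25} apply Proportional
Fairness to the same task weights under general packing constraints, and
prove by dual fitting a ratio of $O(\log g)$ when jobs have at most $g$
tasks. This improves on $O(K+\log n)$, but gives no bound in terms of $K$
alone. For jobs with a single task, Proportional Fairness is
constant-competitive~\cite{IKM18,JLM25}; J\"ager, Lindermayr and
Zondervan~\cite{JLZ26} recently obtained the optimal ratio $2$ for equal
release dates, even on unrelated machines.

Our analysis borrows from the study of speed-up curves on identical
processors. Edmonds, Chinn, Brecht and Deng~\cite{ECBD03} and
Edmonds~\cite{Edm00} analyze equipartition by reducing to jobs with
sequential and fully parallel phases, and Robert and Schabanel~\cite{RS07}
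extend this to sets of jobs. The early and late times in
\S\ref{sec:completion} play the roles of these phases. Step~(iii) is the
usual count over pairs of jobs, as in~\cite{MPT94}, and ordering by arrival
for flow-time follows Edmonds and Pruhs~\cite{EP12}. Paying once per speed
class goes back to Chudak and Shmoys~\cite{CS99}. To our knowledge, the new
ingredient is step~(ii), which obtains the two kinds of phases on related
machines by running one clock for each job and threshold.

\subsection{Paper Organization}

We fix notation and recall the lower bound in \S\ref{sec:problem}. The
algorithm and step~(i) are in \S\ref{sec:algorithm}, and
\S\ref{sec:completion} finishes the proof of Theorem~\ref{thm:upper}. The
extension to flow-time is in \S\ref{sec:flow}.

\section{Problem Statement and the Lower Bound}
\label{sec:problem}

Job $j$ has a weight $w_j>0$, a release date $r_j\ge0$, and a finite
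nonempty set $T(j)$ of tasks, all released at $r_j$. Task $v$ has size
$p_v>0$. Tasks may be preempted and migrated, but at any instant a task
uses at most one machine and a machine runs at most one task. The
\emph{completion time} $C_j$ is the time when the last task of $j$
finishes, and the \emph{flow-time} is $F_j:=C_j-r_j$. We want to minimize
$\sum_jw_jC_j$.

The machines have speeds $s_1\ge\dots\ge s_m>0$. Set $s_i:=0$ for $i>m$,
and $S_k:=s_1+\dots+s_k$, with $S_0:=0$. Let $\sigma_1>\dots>\sigma_K$ be
the distinct machine speeds, and set $\sigma_{K+1}:=0$. For each
\emph{class} $\ell\in\{1,\dots,K+1\}$, let
\[
  c_\ell:=\sum_{i:\,s_i>\sigma_\ell}s_i
\]
be the capacity of the machines strictly faster than $\sigma_\ell$. Note
that $c_\ell>0$ for $\ell\ge2$. We assume nothing about the speeds. (One
may first round them down to powers of a constant, as in~\cite{GKS21}, and
let $K$ count the rounded speeds. This changes the optimal weighted
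completion time by at most that constant factor.)

For completeness we prove the lower bound, using the type of instance
in~\cite{SWW95,GKS21}. The upper bounds do not depend on it.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
  Fix an integer $B\ge2$, and take $m_\ell:=B^{2\ell}$ machines of speed
  $\sigma_\ell:=B^{-\ell}$ for $\ell=1,\dots,K$. Release at time $0$ one
  job with as many tasks as machines. The adversary plays phases
  $\ell=K,K-1,\dots,1$. In phase $\ell$ it declares a task finished as soon
  as the task has received $\sigma_\ell$ work in total, until $m_\ell$
  tasks have finished in this way (ties are broken arbitrarily). The
  resulting instance has $m_\ell$ tasks of size $\sigma_\ell$ for each
  $\ell$, so it can be completed by time $1$.

  When phase $\ell$ starts, $m_1+\dots+m_\ell$ tasks remain, and none has
  received more than $\sigma_{\ell+1}$ work. The phase therefore needs work
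  at least $m_\ell(\sigma_\ell-\sigma_{\ell+1})\ge B^\ell(1-1/B)$, done at
  total speed at most $B+\dots+B^\ell\le B^\ell/(1-1/B)$. So the algorithm
  takes time at least $K(1-1/B)^2$. Now let $B\to\infty$.
\end{proof}

\section{The Scheduling Algorithm}
\label{sec:algorithm}

The algorithm is that of~\cite{GKS21}, run on the given machines with no
speed-up. At time $t$, a task or job is \emph{alive} if it is released and
unfinished. Let $A^t$ be the set of alive jobs, $W(t)$ their total weight,
and $T^t(j)$ the set of alive tasks of job $j$. The algorithm processes
each alive task $v$ at a \emph{rate} $L^t_v$, subject to the condition
\begin{equation}
  \sum_{v\in V}L^t_v\le S_{|V|}
  \qquad\text{for every set $V$ of alive tasks.}
  \tag{$\star$}\label{eq:star}
\end{equation}
As in~\cite{GKS21}, and as usual for round-robin, rates are realized by
arbitrarily fine time-sharing. This is possible by the following classical
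fact, which plays no further role.

\begin{fact}[\cite{HLS77}]
  Given amounts of work for the tasks can be scheduled preemptively in an
  interval of length $\delta$ if and only if, for every $k$, any $k$ of
  these amounts sum to at most $\delta S_k$.
\end{fact}

To choose the rates at time $t$, give each $v\in T^t(j)$ the \emph{share}
$\tw_v:=w_j/|T^t(j)|$. The shares of all alive tasks sum to $W(t)$. Raise a
parameter $\tau$ continuously from $0$, keeping $L^t_v=\tw_v\tau$ for every
task that is not yet \emph{frozen}. Call a set $V$ \emph{tight} if it
satisfies~\eqref{eq:star} with equality. Whenever a tight set contains an
unfrozen task, take a maximal such set and freeze its tasks at their
current rates. Stop when every task is frozen.

Condition~\eqref{eq:star} holds throughout, since no rate in a tight set
ever grows. The final rates are positive, and they change only when a job
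arrives or a task finishes.

\subsection{A Property of the Rate Assignment}

The next lemma is all that we need to know about the algorithm.

\begin{lemma}[Two Guarantees]
  \label{lem:rates}
  For every time $t$ and job $j\in A^t$, there is a class $\ell$ such that
  \[
    L^t_v\ge\sigma_\ell\quad\text{for all }v\in T^t(j),
    \qquad\text{and}\qquad
    \sum_{v\in T^t(j)}L^t_v\ \ge\ c_\ell\cdot\frac{w_j}{W(t)}.
  \]
\end{lemma}

\begin{proof}
  Consider the first value $\tau$ at which a task $v$ of $j$ freezes. Let
  $V\ni v$ be the tight set, let $k:=|V|$, and define $\ell$ by
  $\sigma_\ell=s_k$. At this point the rates in $V$ sum to $S_k$, and those
  in $V\setminus\{v\}$ sum to at most $S_{k-1}$. Hence
  $\tw_v\tau\ge s_k=\sigma_\ell$. Moreover, each task $u$ has rate at most
  $\tw_u\tau$, so $\tau W(t)\ge S_k\ge c_\ell$.

  All tasks in $T^t(j)$ have the same share as $v$ and freeze no earlier.
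  So each gets rate at least $\tw_v\tau\ge\sigma_\ell$, and together they
  get at least $w_j\tau\ge c_\ell w_j/W(t)$.
\end{proof}

We call the least such $\ell$ the \emph{class of $j$ at time $t$}. Like the
rates, it changes only finitely often.

\section{Analysis I: The $4K$ Guarantee}
\label{sec:completion}

Fix any feasible schedule $\mathcal S^*$, with completion times $C^*_j$ and
flow-times $F^*_j$. Unstarred quantities refer to the algorithm. Let
$x_{v,\ell}$ be the work that $\mathcal S^*$ does on task $v$ using
machines strictly faster than $\sigma_\ell$. A task $v\in T(j)$ runs for at
most $F^*_j$ time in $\mathcal S^*$, on one machine at a time, so
\begin{equation}
  p_v\le\sigma_\ell F^*_j+x_{v,\ell}
  \qquad\text{for every class $\ell$.}
  \label{eq:size}
\end{equation}
Define the \emph{load} of job $j$ to be
\[
  q_j:=\sum_{\ell=2}^{K+1}\frac1{c_\ell}\sum_{v\in T(j)}x_{v,\ell}.
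\]
By time $t$, the machines faster than $\sigma_\ell$ can do at most
$c_\ell t$ work. Summing over the $K$ values of $\ell$ gives
\begin{equation}
  \sum_{j:\,C^*_j\le t}q_j\ \le\ Kt
  \qquad\text{for every $t\ge0$.}
  \label{eq:load}
\end{equation}

\subsection{Splitting the Lifetime of a Job}

We now show that, apart from a short total time, job $j$ behaves like a job
of size at most $q_j$ under weighted round-robin on one unit-speed machine.

\begin{lemma}[Early and Late Times]
  \label{lem:split}
  The interval $[r_j,C_j)$ can be partitioned into a set $E_j$ of
  \emph{early} times and a set $D_j$ of \emph{late} times such that
  \[
    |E_j|\le KF^*_j
    \qquad\text{and}\qquad
    \int_{D_j}\frac{w_j}{W(t)}\dt\le q_j .
  \]
\end{lemma}

\begin{proof}
  Let $I_\ell$ be the set of times at which $j$ has class $\ell$. For each
  $\ell\le K$, call the first $F^*_j$ time units of $I_\ell$ early (all of
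  $I_\ell$, if it is shorter). Call all other times in $[r_j,C_j)$ late.
  Then $|E_j|\le KF^*_j$.

  Suppose that a task $v\in T(j)$ is alive at a late time in $I_\ell$. If
  $\ell\le K$, then $v$ was alive throughout the first $F^*_j$ time units
  of $I_\ell$, where it received at least $\sigma_\ell F^*_j$ work by
  Lemma~\ref{lem:rates}. If $\ell=K+1$, then $\sigma_\ell F^*_j=0$. In both
  cases, \eqref{eq:size} shows that at most $x_{v,\ell}$ work on $v$ is
  left for $D_j\cap I_\ell$. Thus the algorithm does at most
  $\sum_{v\in T(j)}x_{v,\ell}$ work on job $j$ during $D_j\cap I_\ell$.

  For $\ell=1$ this amount is zero while the rates are positive, so
  $D_j\cap I_1$ has length zero. For $\ell\ge2$, the second guarantee of
  Lemma~\ref{lem:rates} gives
  \[
    c_\ell\int_{D_j\cap I_\ell}\frac{w_j}{W(t)}\dt
    \ \le\ \sum_{v\in T(j)}x_{v,\ell}.
  \]
  Divide by $c_\ell$ and sum over $\ell=2,\dots,K+1$.
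\end{proof}

\subsection{Putting it Together}

Number the jobs in any order, and let $W_j(t)\le W(t)$ be the total weight
of the jobs $h\in A^t$ with $h\ge j$. Expanding the square shows that
$W(t)^2\le2\sum_{j\in A^t}w_jW_j(t)$. Dividing by $W(t)$ whenever it is
positive, and integrating, we get
\begin{equation}
  \sum_jw_jF_j\ =\ \int_0^\infty W(t)\dt
  \ \le\ 2\sum_j\int_{r_j}^{C_j}\frac{w_j}{W(t)}\,W_j(t)\dt .
  \label{eq:pairs}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
  Number the jobs so that $C^*_1\le C^*_2\le\cdots$. In~\eqref{eq:pairs},
  use $W_j(t)\le W(t)$ at the early times of $j$, and
  $W_j(t)\le\sum_{h\ge j}w_h$ at its late times. By Lemma~\ref{lem:split}
  and then~\eqref{eq:load},
  \begin{align*}
    \sum_jw_jF_j
    &\le 2K\sum_jw_jF^*_j+2\sum_jq_j\sum_{h\ge j}w_h\\
    &= 2K\sum_jw_jF^*_j+2\sum_hw_h\sum_{j\le h}q_j
    \ \le\ 2K\sum_jw_jF^*_j+2K\sum_hw_hC^*_h .
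  \end{align*}
  Add $\sum_jw_jr_j$ to both sides. Since $r_j+2KF^*_j\le2KC^*_j$, we
  obtain $\sum_jw_jC_j\le4K\sum_jw_jC^*_j$.
\end{proof}

\section{Analysis II: Extension to Weighted Flow-Time}
\label{sec:flow}

Now let the algorithm run on machines of speeds $\gamma s_i$, while
$\mathcal S^*$ keeps the speeds $s_i$. Both guarantees of
Lemma~\ref{lem:rates} are multiplied by $\gamma$. If we call the first
$F^*_j/\gamma$ time units of each $I_\ell$ with $\ell\le K$ early, the
proof of Lemma~\ref{lem:split} gives
\begin{equation}
  |E_j|\le\frac{KF^*_j}{\gamma}
  \qquad\text{and}\qquad
  \int_{D_j}\frac{w_j}{W(t)}\dt\le\frac{q_j}{\gamma}.
  \label{eq:fast}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
  Write $F:=\sum_jw_jF_j$ and $F^*:=\sum_jw_jF^*_j$. This time number the
  jobs so that $r_1\ge r_2\ge\cdots$. Every job $h\ge j$ has arrived by
  time $r_j$, so $W_j(t)$ is nonincreasing for $t\ge r_j$.
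  In~\eqref{eq:pairs}, use $W_j(t)\le W(t)$ at the times that are early or
  precede $C^*_j$, and $W_j(t)\le W_j(C^*_j)$ at the other times.
  By~\eqref{eq:fast},
  \[
    F\ \le\ 2\Big(1+\frac K\gamma\Big)F^*
      +\frac2\gamma\sum_jq_jW_j(C^*_j).
  \]
  Let $y_j(t)$ be the rate at which $\mathcal S^*$ accumulates the load
  $q_j$. That is, $y_j(t)$ is the sum over $\ell=2,\dots,K+1$ of the
  fraction of the capacity $c_\ell$ that $\mathcal S^*$ devotes to $j$ at
  time $t$. Then $\sum_jy_j(t)\le K$ and
  $q_j=\int_{r_j}^{C^*_j}y_j(t)\dt$. For $t\in[r_j,C^*_j]$ we have
  $W_j(C^*_j)\le W_j(t)\le W(t)$, and so
  \[
    \sum_jq_jW_j(C^*_j)\ \le\ \int_0^\infty W(t)\sum_jy_j(t)\dt\ \le\ KF .
  \]
  Hence $(1-2K/\gamma)F\le2(1+K/\gamma)F^*$. Setting $\gamma=(2+\eps)K$
  yields $F\le(2+6/\eps)F^*$.
\end{proof}

A speed-up of $\gamma$ divides the bound in the proof of
Theorem~\ref{thm:lower} by only $\gamma$. So every deterministic
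non-clairvoyant algorithm needs speed-up $\Omega(K)$ to achieve a constant
ratio for flow-time.

\section{Discussion}

We end with three questions. (i)~The best deterministic ratio for weighted
completion time lies between $K$ and $4K$; what is the right constant?
(ii)~Can the speed-up in Theorem~\ref{thm:flow} be lowered to $(1+\eps)K$,
perhaps by favoring recent arrivals as in~\cite{EP12}? (iii)~Is there a
counterpart of Lemma~\ref{lem:rates} for unrelated machines with few
machine types?

\end{document}
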